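# The elastic backbone below the directed percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Ziff identified the elastic backbone (EB), the union of the shortest paths spanning a cylinder, with the backbone of directed percolation (DP). Below the DP threshold shortest paths must step backward, and the identification fails. We determine the critical behavior on this side, for bond percolation on the tilted square lattice. Let $\chi$ and $\xi$ be the DP mean cluster size and correlation time. We prove that the mass per row of the EB in an infinite system is $\xi^{-1+o(1)}\chi$, and that it diverges at least as a power of $\xi$. The excess length per row of a shortest path is $1/\xi$ up to a logarithmic factor. The proofs do not assume that critical exponents exist. If they do, the mass diverges with exponent $\gamma-\nu_\parallel\approx0.5439$, whereas one-parameter scaling from the critical fractal dimension would give $1.1809$.

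---

Sampaio Filho et al. [1] found numerically that the EB becomes dense at a threshold inside the percolating phase, for both site and bond percolation. Deng and Ziff [2] recognized this as the DP threshold $p_D$. From scaling arguments and simulations they obtained the dimension $d_b=2-2\beta/\nu_\parallel$ there. Their argument rests on the existence of spanning paths that never step backward.

For $p<p_D$ a large system has no such paths. The simulations of [1, 2] show a mass proportional to the system size, but they do not determine how the coefficient behaves near $p_D$. The closest theorem we know is Nakajima's [3]: for a class of first-passage models with a fixed weight distribution, the union of optimal paths has linear mean size. It uses the resampling method of van den Berg and Kesten [4], and does not identify the near-critical behavior of the constant.

Here we find that behavior. The difficulty is that all tied shortest paths must be counted, and that membership in the EB is not a monotone event. We show that wherever the EB steps backward, a change of the nearby bonds forces every shortest path through that place. The change is made at the natural DP scale, at a bounded cost in probability. The size of the union is then controlled by that of a single path.

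Our input is the crossing theory of Duminil-Copin, Tassion and Teixeira [5]. We also use Sakai's hyperscaling argument [6] and crossing-cost estimates that appear, at $p=p_D$, in work of Spece [7]. Our result on path length is a directed analog of a theorem of Chayes, Chayes and Durrett [8]. To our recollection its exponent was anticipated in studies of the wetting velocity [9].

**The elastic backbone.** The sites are the points $(x,t)\in\mathbb Z^2$ with $x+t$ even, and $t$ increases downward. Bonds join $(x,t)$ to $(x\pm1,t+1)$ and are open independently with probability $p$. On the cylinder $x$ is taken modulo $2L$. The top row is $t=0$ and the bottom row is $t=L$. Bonds outside this strip are kept, but do not affect the observables.

The *cost* of a walk is its number of up steps, so a top-to-bottom walk of cost $k$ has length $L+2k$. A *geodesic* is a shortest open top-to-bottom path, and $g^*$ denotes one chosen by a fixed rule. We study:

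- the cost $K$ and the length $S=L+2K$ of a geodesic;
- the number $M$ of sites that lie on at least one geodesic;
- the lower and upper limits $N_\pm$ of $\langle M\rangle/L$, and $\Delta_\pm$ of $\langle S-L\rangle/L$, as $L\to\infty$.

We put $K=M=0$ if nothing spans.

A path is *directed* if all its steps go down. In the plane, let $\theta_n$ be the probability of an open directed path of $n$ steps from the origin. Let $\chi_n$ be the mean number of sites such paths reach in row $n$. Set
$$\chi=\sum_{n\ge0}\chi_n,\qquad 1/\xi=-\lim_{n\to\infty} n^{-1}\ln\theta_n .$$
Since $\theta_{m+n}\ge\theta_m\theta_n$, we have $\theta_n\le e^{-n/\xi}$. It is known that $p_D>0.6$ and that $\xi<\infty$ for $p<p_D$ [10]. Also $\xi\to\infty$ as $p\uparrow p_D$, because $\theta_n$ decays only polynomially at $p_D$ [5].

**Theorem.** *As $p\uparrow p_D$,*
$$N_\pm=\xi^{o(1)}\,\frac{\chi}{\xi}. \tag{1}$$
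*There are $c,C>0$ such that, for $p<p_D$ close enough to $p_D$,*
$$\frac{c}{\xi\ln\xi}\le\Delta_-\le\Delta_+\le\frac{C\ln\xi}{\xi},\qquad N_-\ge\xi^{c}. \tag{2}$$

Throughout, $p\in[0.6,p_D)$ is close to $p_D$, and $L$ is large given $p$. Constants do not depend on $p$ or $L$. We suppress roundings and parity adjustments of boxes. Increasing events are combined by the Harris inequality [11]. Two directed paths that exchange order share a site, and the pointwise maximum or minimum of two directed paths is a directed path made of their bonds.

A path is *monotone* if it never uses two opposite steps. It is then directed downward, upward, leftward or rightward, and these four cases are equivalent by symmetry.

For a closed bond $e$, let $D(e)$ be the number of faces in its closed dual cluster. As $1-p\le0.4$, $D(e)$ has a uniform exponential tail [11]. We discard the event that a dual cluster or an open monotone path near the strip has size above $\ln^2L$. Its probability decays faster than any power of $L$.

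**Directed percolation.** We first collect the DP estimates. Lemmas 1 and 3–6 are proved in the Supplementary Material (SM).

**Lemma 1.** *There are $\kappa>0$ and a continuous function $w$ with $w(1)=1$ and $k^\kappa\le w(kn)/w(n)\le k^{1-\kappa}$ for $k,n\ge1$, such that the following hold.*

*(a) An open directed path crosses a given rectangle of width $b$ and height $12n$ sideways with probability at most $Ce^{-cb/w(n)}$.*

*(b) Fix $A\ge1$ and let $n_0(A)\le n\le A\xi$. Let $\varphi$ be defined on a time interval of length at most $An$, with $|\varphi'|\le Aw(n)/n$. Consider directed paths that run through the whole interval in the tube of half-width $w(n)/A$ around $\varphi$. The least number $J$ of closed bonds on such a path satisfies $P(J>j)\le(1-c(A))^{j+1}$ for $j\ge0$.*

In particular, a tube is traversed by an open directed path with probability at least $c(A)$.

Write $\Lambda_n(z)=z+[-w(n),w(n)]\times[-n,n]$. Given a large $A$, call the scale $n$ *calm at $z$* if no open directed path crosses sideways either of the rectangles
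$$z+\big(\pm[\tfrac12Aw(n),Aw(n)]\big)\times[-6n,6n].$$
An open directed path that meets $\Lambda_n(z)$ then stays within $Aw(n)$ of the column of $z$ while $|t-t(z)|\le6n$.

Put $k_0=3^{1/\kappa}$. The rectangles for scales $n,k_0n,k_0^2n,\dots$ are disjoint. By Lemma 1(a), among $j$ such scales,
$$P(\text{at least half are not calm at }z)\le e^{-cAj}. \tag{3}$$

Next fix $B\ge2$ and write $w=w(n)$. Let $\varphi$ be piecewise linear, with values $-2Bw,\ 2Bw,\ 2Bw,\ -2Bw$ at times $-4n,\ -3n,\ 2n,\ 3n$. The *cage* of scale $n$ consists of the tubes of half-width $w$ around $\varphi$ and $-\varphi$. It is *open* if both are traversed by open directed paths. This has probability at least $c(B)$ for large $n\le\xi$. Put
$$Q=[-Bw,Bw]\times[-2n,2n],\qquad Q^+=[-3Bw,3Bw]\times[-4n,3n].$$
An *entrance* is a directed path from row $-4n$ to row $-3n$ inside $|x|\le Bw$.

**Lemma 2.** *Let $\alpha$ be an entrance, and let $\sigma_\pm$ be directed paths through the tubes around $\pm\varphi$. Every path from $Q$ to the outside of $Q^+$ contains a site that is reached from the first site of $\alpha$ by a directed path using only bonds of $\alpha,\sigma_+,\sigma_-$.*

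*Proof.* Follow $\max(\alpha,\sigma_+)$ down to row $-3n$, and then $\sigma_+$. Follow likewise $\min(\alpha,\sigma_-)$, and then $\sigma_-$. Both paths start at the first site of $\alpha$. They pass on opposite sides of $Q$ and exchange order by row $3n$. So they enclose $Q$ within $Q^+$. ∎

The quantity that governs the EB is
$$\psi(n)=w(n)\,\theta_n^2 .$$

**Lemma 3.** *There is $\kappa'>0$ such that, for $1\le n\le m\le\xi$:*

*(a) $\psi(m)\ge c\,(m/n)^{\kappa'}\psi(n)$.*

*(b) $c\,\xi\psi(\xi)\le\chi\le C\xi\psi(\xi)\ln^6\xi$.*

*(c) In a row segment of length $w(n)$, the number $Z$ of midpoints of open directed paths with $2n$ steps satisfies $\langle Z^k\rangle\le C_k\psi(n)^k$ for every integer $k\ge1$.*

**Lemma 4.** *Fix a small $\varepsilon>0$ and put $h=\lfloor\xi^{1-\varepsilon}\rfloor$. The following fails with probability smaller than any power of $1/\xi$. For every site $v$ of row $h$ reached from the origin by an open directed path, the open directed paths from the origin to $v$ cover at least $\xi^{1-7\varepsilon}\psi(\xi)$ sites of rows $1,\dots,h-1$.*

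We also need two facts about undirected paths. The second is a form of the greedy lattice animal bound [12].

**Lemma 5.** *Let $\sigma$ be a lattice path from $u$ to $v$ with closed bonds $e_1,\dots,e_j$, and put $D=\max_i D(e_i)$. There is an open walk that starts no lower than $u$ and ends no higher than $v$. It consists of pieces of $\sigma$, in their original sense, and at most $4\sum_iD(e_i)$ other steps. If the open cluster of $u$ has more than $CD^2$ sites, the walk can be made to start at $u$ with $CD^2$ further steps. The same holds at $v$.*

**Lemma 6.** *Suppose each site $z$ of the strip carries an event of probability at most $q$, determined by the bonds within distance $s\ge1$ of $z$. For any random path $g$ in the strip, the mean number of sites of $g$ whose event occurs is at most $Cs^2\sqrt q\,(L+\langle|g|\rangle)$.*

**Shortest-path length.** Take $n=\xi/2$. Consider tubes of half-width $w(n)/2$ on the time intervals $[in,(i+2)n]$. Their center lines are piecewise linear, equal to $2w(n)$ at both ends and $-2w(n)$ in the middle. In tube $i$ choose a directed path with the least number $J_i$ of closed bonds.

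Consecutive paths exchange order on their common rows, so they combine into a directed path from top to bottom. Let $D_i$ be the largest $D(e)$ in tube $i$. By Lemma 5 the system spans, and $K\le4\sum_iJ_iD_i$. We have $\langle J_i^2\rangle\le C$ and $\langle D_i^2\rangle\le C\ln^2\xi$. Hence
$$\langle K\rangle\le CL\,\xi^{-1}\ln\xi,\qquad \langle S\rangle\le2L. \tag{4}$$

Conversely, a spanning path of cost $k$ consists of $k$ up steps and $k+1$ bond-disjoint directed pieces, possibly empty, of total height at least $L$. Use the BK inequality [11] and $\chi_n\le(n+1)e^{-n/\xi}$. The probability that such an open path exists is at most
$$L\,2^k e^{-L/2\xi}\Big(\sum_n\chi_ne^{n/2\xi}\Big)^{k+1}\le Le^{-L/2\xi}(C\xi^2)^{k+1}.$$
The sum over $k\le cL/(\xi\ln\xi)$ tends to zero if $c$ is small. This proves the bounds on $\Delta_\pm$.

**Lower bound on the mass.** Fix a small $\varepsilon>0$ and put $\lambda=\ln^2\xi$. From now on constants may depend on $\varepsilon$. We write $f\lesssim f'$ for $f\le C(\varepsilon)\,\xi^{C\varepsilon}f'$, where the constant in the exponent does not depend on $\varepsilon$.

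Choose $A=A(\varepsilon)$ large and put $B=A+1$. A site is *good* if the following statements, and their images under the lattice symmetries, hold at every site $y$ within distance $\xi^2$ of it.

- (G1) No open straight segment from $y$ has $\lambda$ bonds. No closed dual cluster touching $y$ has more than $\lambda$ faces. No open directed path from $y$ has $\xi\lambda$ steps.
- (G2) Open directed paths from $y$ with $n\le\xi\lambda$ steps stay within $\lambda w(n)$ of the column of $y$.
- (G3) For $n\le\xi$, the row segment of length $w(n)$ centered at $y$ contains at most $\xi^\varepsilon\psi(\xi)$ midpoints of open directed paths with $2n$ steps.
- (G4) Every interval $[\rho,\rho\xi^\varepsilon]\subset[\xi^\varepsilon,\xi]$ contains a power of $k_0$ that is calm at $y$.
- (G5) For $\xi^\varepsilon\le n\le\xi$, each tube of the cage of scale $n$ at $y$ is traversed by a directed path with at most $\lambda$ closed bonds.
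- (G6) The conclusion of Lemma 4 holds at $y$.

For large $\xi$, a site is bad with probability at most $\xi^{-100}$. This follows from the exponential tails, Lemma 1, Lemma 3(a,c) with $k$ large, Eq. (3) with $A$ large, and Lemma 4. Goodness is determined within distance $2\xi^2$, so Lemma 6 gives
$$\big\langle\#\{\text{bad sites of }g^*\}\big\rangle\le L\,\xi^{-40}. \tag{5}$$

Divide the strip into slabs of height $h=\lfloor\xi^{1-\varepsilon}\rfloor$. The path $g^*$ contains bond-disjoint crossings of these slabs, and at most $K$ of them contain an up step. By (4) and (5), on average at least $L/2h$ of the crossings are directed and start at a good site.

Replacing such a crossing by another open directed path with the same ends gives another geodesic. So by (G6) each of these slabs contains $\xi^{1-7\varepsilon}\psi(\xi)$ sites of the EB, and
$$N_-\ge\tfrac12\,\xi^{-6\varepsilon}\psi(\xi). \tag{6}$$

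**Upper bound on the mass.** We prove $N_+\lesssim\psi(\xi)$.

A *U-turn* $U$ is a step, followed by $\ell\ge1$ equal steps perpendicular to it, followed by the reverse of the first step. A self-avoiding path that is not monotone contains one, as is seen from a closest pair of opposite steps. The *base* of $U$ consists of its $\ell$ middle bonds. Its *chord* is the straight segment joining its ends.

Let $\Phi_U$ exchange the states of corresponding base and chord bonds. This involution preserves the measure. Suppose $U$ lies on a geodesic in the configuration $\omega$. In $\Phi_U\omega$ the chord is open, and using it in place of $U$ lowers the cost by one. A path that is open in $\Phi_U\omega$ and uses no chord bond is also open in $\omega$. Hence every geodesic of $\Phi_U\omega$ uses the chord, and for any event $E$,
$$P(U\text{ is on a geodesic},\ E)\le P(g^*\text{ meets the chord of }U,\ \Phi_U\omega\in E). \tag{7}$$

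A site lies on at most $Cs^2$ chords with $\ell\le s$. Suppose the events $E_U$ have probability at most $q$ and are determined within distance $s$ of $U$. Then (7) and Lemma 6 give
$$\sum_{U:\ \ell\le s}P(U\text{ is on a geodesic},\ E_U)\le Cs^5\sqrt q\,L. \tag{8}$$

For each site $z$ of the EB choose a geodesic $g$ through it. Call $z$ *regular* if it is good and farther than $\xi^2$ from the top and bottom rows.

*Irregular sites.* The path $g$ is not monotone, since we discarded long monotone paths. So a maximal monotone subpath containing $z$ meets a U-turn $U$ of $g$. Let $s(U)-1$ be the greatest length of an open monotone path meeting $U$. Then $\ell<s(U)$, and $z$ is within distance $s(U)$ of $U$. There are three possibilities.

1. Suppose $s(U)=s>\xi^2$. This event has probability at most $Cse^{-s/2\xi}$, and $U$ accounts for at most $Cs^2$ sites. By (8), the sum over $s>\xi^2$ contributes at most $L$.

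2. Suppose $s(U)\le\xi^2$ and $z$ is bad. Apply (8) to the event that some site within $\xi^2$ of $U$ is bad, which has probability at most $C\xi^{-96}$. The contribution is at most $C\xi^4\xi^{10}\xi^{-48}L\le L$.

3. Suppose $s(U)\le\xi^2$ and $z$ is within $\xi^2$ of the top or bottom. By (7), the contribution is at most a power of $\xi$ times the mean number of sites of $g^*$ within $4\xi^2$ of those rows. By Lemma 5, each such site is joined to the nearer boundary row by an open walk of length $O(\ln^4L)$, at fixed $p$. So it is among the first or last $O(\ln^4L)$ sites of $g^*$, and the contribution is $o(L)$.

Now let $z$ be regular. Let $r=r(z)$ be the largest integer such that the $2r$ steps of $g$ centered at $z$ are monotone. Call these steps the *segment* of $z$. By (G1), $r\le\xi\lambda$. Extending the segment by one step at each end produces a U-turn $U$, and $\ell<\lambda$ by (G1). Put $r_0=\lceil\xi^{4\varepsilon}\rceil$.

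*Short segments.* If $r<r_0$, then $z$ is within $Cr_0$ of $U$. By (7), the mean number of U-turns with $\ell<\lambda$ on geodesics is at most $C\lambda^2L$. These sites therefore contribute $\lesssim L$, and $\psi(\xi)\ge c$ by Lemma 3(a).

For $r\ge r_0$, let $\rho$ be the power of two with $\rho\le r<2\rho$. Fix a direction, and a box of length $C\rho$ along it and width $C\lambda w(\rho)$ across it. Apply (G2), and (G3) with $n=\min(\rho,\xi)$. Among regular sites whose segment has this direction and this value of $\rho$,
$$\#\{z:\text{ the segment of }z\text{ has an end in the box}\}\lesssim\rho\,\psi(\xi). \tag{9}$$

*Long downward segments.* The step just before or just after the segment goes up. By reflecting the cylinder and reversing paths, it suffices to treat the second case. Let $y$ be the last site of the segment. By (G4), some power $n$ of $k_0$ in $[\rho\xi^{-2\varepsilon},\rho\xi^{-\varepsilon}]$ is calm at $y$.

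Choose a point $a$ with $y\in\Lambda_n(a)$ from a fixed grid of spacings $w(n)$ and $n$. Place the cage of scale $n$ at $a$. The segment contains an entrance of this cage, so the following event occurs:

$E(a,n)$: some geodesic contains an entrance, and later an up step ending in $Q$.

The main estimate is
$$P(E(a,n))\le C\,P(g^*\text{ meets }Q^+). \tag{10}$$

To prove it, condition on the bonds outside $Q^+$. This fixes the least cost $K_{\rm out}\in[0,\infty]$ of an open spanning path using no bond of $Q^+$. Let $F$ be the event that there are

- an open walk $\tau_0$ from the top row that ends with an entrance, and
- an open walk $\tau$ from $Q$ to the bottom row,

with $\operatorname{cost}(\tau_0)+\operatorname{cost}(\tau)<K_{\rm out}$.

We have $E(a,n)\subset F$, because $K\le K_{\rm out}$ and the up step can be left out. Unlike $E(a,n)$, the event $F$ is increasing in the bonds of $Q^+$. So $F$ and the open cage occur together with conditional probability at least $c(B)$ times that of $F$.

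When both occur, Lemma 2 joins the start of the entrance to $\tau$ by an open directed path, at no cost. Then $K<K_{\rm out}$, and every geodesic meets $Q^+$. Averaging over the outside bonds proves (10).

It remains to count the boxes $Q^+$ met by the single path $g^*$. Remove its up steps and cut the rest into at most $S/n+K+1$ directed pieces of at most $n$ steps. A piece starting at a good site meets at most $C\lambda$ boxes, by (G2). Any piece meets at most $Cn$ boxes. Since $n\le\xi$, Eqs. (4), (5) and (10) give
$$\sum_aP(E(a,n))\lesssim L/n .$$

By (9), the pair $(\rho,n)$ contributes $\lesssim(L/n)\rho\,\psi(\xi)\lesssim L\psi(\xi)$. There are at most $C\lambda$ pairs.

*Long segments in the other three directions.* By (G1), any $\lambda$ consecutive steps of such a segment include an up step. The U-turn $U$ contains the first or last step of the extended segment, and by symmetry we may assume it is the last. The $r_0$ steps of $g$ preceding $U$ then have cost at least $r_0/\lambda-1$.

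Let $v$ be the last site of $g^*(\Phi_U\omega)$ on the chord, and let $\tau$ be the rest of that geodesic. We claim that $\tau$ has an up step among its first $4n_1$ steps, where $n_1=\xi^{5\varepsilon/\kappa+\varepsilon}$.

The path $\tau$ uses no chord bond, so it is open in $\omega$. In $\Phi_U\omega$ it is a cheapest route from $v$ to the bottom. Comparing it with the route along the chord and then along $g$ gives
$$\operatorname{cost}(\tau)\le\lambda+\operatorname{cost}(g\text{ after }U). \tag{11}$$

Suppose the claim fails, and work in $\omega$. By (G4), choose a scale $n\in[\xi^{5\varepsilon/\kappa},n_1]$ that is calm at $v$. Steps $3n+1,\dots,4n$ of $\tau$ form an entrance of the time-reversed cage at $v$. Since $w(n)\ge\xi^{5\varepsilon}$, its box $Q$ contains the $r_0$ steps preceding $U$.

By Lemma 2 and (G5), there is a site $u$ on $g$, before those $r_0$ steps, from which a directed path with at most $2\lambda$ closed bonds leads to the end of the entrance. Both ends of this path lie in spanning clusters. By Lemma 5 and (G1), they are joined by an open walk of cost at most $C\lambda^2$.

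Follow $g$ to $u$, then this walk, then the rest of $\tau$. By (11), the resulting open spanning walk has cost at most
$$K-(r_0/\lambda-1)+C\lambda^2+\lambda<K .$$
This contradiction proves the claim.

Each up step of $g^*$ follows, within $4n_1$ steps, a visit to at most $Cn_1\lambda^2$ chords with $\ell<\lambda$. By (7), the mean number of U-turns arising in this case is therefore at most
$$Cn_1\lambda^2\langle K\rangle\lesssim L/\xi .$$
By (9), summed over $\rho$ and the directions, each accounts for $\lesssim\xi\psi(\xi)$ sites. The contribution is again $\lesssim L\psi(\xi)$.

Adding the cases gives $N_+\lesssim\psi(\xi)$. Since $\varepsilon$ is arbitrary, this and (6) give
$$N_\pm=\xi^{o(1)}\,w(\xi)\,\theta_\xi^2 . \tag{12}$$
Lemma 3(b) turns (12) into (1), and Lemma 3(a) gives $N_-\ge\xi^c$. ∎

**Conclusions.** Equations (1) and (2) say that $\langle M\rangle$ equals $\chi\langle K\rangle$ up to a factor $\xi^{o(1)}$. Below the threshold, the EB carries the mass of one average DP cluster for each backward step of a shortest path.

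Suppose that $\xi=(p_D-p)^{-\nu_\parallel+o(1)}$ and $\chi=(p_D-p)^{-\gamma+o(1)}$. Then
$$N_\pm=(p_D-p)^{-(\gamma-\nu_\parallel)+o(1)},\qquad \Delta_\pm=(p_D-p)^{\nu_\parallel+o(1)} .$$
Jensen's series estimates [13] give $\gamma-\nu_\parallel\approx0.54388$. Under the usual scaling relations this is $\nu_\perp-2\beta$.

This exponent does not follow from the dimension $d_b$ of [2]. A scaling form $\langle M\rangle=L^{d_b}f(L/\xi)$ that is linear in $L$ for $L\gg\xi$ would give the exponent $\nu_\parallel-2\beta\approx1.1809$. Such a form effectively puts a width $\xi$ in (12), where the true width is $w(\xi)\le\xi^{1-\kappa}$.

The theorem concerns bond percolation, the setting of [5]. We have not treated the site model simulated in [2]. We also leave open the existence of the DP exponents, and whether the factor $\xi^{o(1)}$ in (1) can be replaced by a constant.

---

# Supplementary Material

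## I. Crossing estimates

We prove Lemma 1. Let $V_p(m,n)$ and $H_p(m,n)$ be the probabilities that an open directed path crosses $[0,m]\times[0,n]$ vertically, and from left to right. We use three results of [5].

(i) *Theorem 1.3.* There are integers $w_n$ and $c_0>0$ such that, at $p_D$ and for large $n$,
$$c_0\le H(3w_n,n)\le H(w_n,3n)\le1-c_0,$$
$$c_0\le V(w_n,3n)\le V(3w_n,n)\le1-c_0 .$$

(ii) *Section 4.* At $p_D$, let $R_n$ be the rightmost position in row $n$ reached from the half-row $x\le0$ of row $0$. Then $\langle R_n^+\rangle$ is comparable to $w_n$, and $\langle R_{2n}^+\rangle\le(2-c)\langle R_n^+\rangle$.

(iii) *Theorem 2.1, with parameter $4/5$.* There are $\eta\in(0,1)$ and an increasing homeomorphism $f$ of $[0,1]$ such that, for every $p$,
$$\min\{V_p(m,3n),H_p(3m,n)\}\ge f\big(\min\{V_p(m,\tfrac45\eta n),H_p(\tfrac45m,\eta n)\}\big).$$

*The width.* This comparison of scales also appears in [7]. Disjoint strips are crossed independently, so for $p\le p_D$ we have $H_p(b,3n)\le Ce^{-cb/w_n}$. Together with (i), this gives $w_{n'}\le Cw_n$ for $n'\le3n$.

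For a large fixed power of two $k$ we have $w_{kn}>3w_n$. Otherwise $V(w_{kn},3kn)\le(1-c_0)^k<c_0$. By (ii), also $w_{kn}\le kw_n/2$.

Fix a large $n_0$, put $w(k^j)=w_{n_0k^j}/w_{n_0}$, and interpolate $\ln w$ linearly in $\ln n$. This function is comparable to $w_n$ and has the stated growth. Part (a) follows.

*Crossings below $\xi$.* We claim that for large $n<\xi$ there is an $m$ comparable to $w(n)$ with
$$V_p(m,3n)\ge c,\qquad H_p(3m,n)\ge c. \tag{S1}$$

Fix a small $\delta>0$ and put $h=\lceil4\eta n/5\rceil$. Let $m$ be the largest integer with $V_p(m,h)<\delta$. If $H_p(\frac45(m+1),\eta n)\ge\delta$, then (iii) gives (S1) for $m+1$.

Suppose instead that this probability is below $\delta$. Then $m$ is large, since a fixed width is crossed in a long time with probability close to one. Divide the rows into intervals of length $m$, and consider an open directed path of height $h$ from a given interval.

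If its sideways range is at most $0.9m$, it crosses vertically one of boundedly many boxes of width $m$. Otherwise it crosses sideways one of boundedly many boxes of width $\frac45(m+1)$. So such a path exists with probability at most $C\delta$. It reaches an interval $j\ge2$ places away with probability at most $\delta^{j-1}$.

The mean number of intervals reached is thus at most $C\delta$, which is below $1/e$ for small $\delta$. Iterating over independent slabs gives $\theta_{jh}\le e^{-j}$. Hence $\xi\le h\le n$, a contradiction.

Finally, the bounds (S1) hold also at $p_D$. The second gives $m\le Cw(n)$ by part (a). The first gives $m>3w_{n/k}$ for a large fixed $k$, since otherwise $V(m,3n)\le(1-c_0)^k$. So $m\ge cw(n)$.

*Tubes.* Apply (S1) at scale $n'=n/k$, with $k=k(A)$ large. By the growth bounds on $w$, we have $m\le w(n)/20A$, and $\varphi$ moves by at most $m/10$ in time $n'$.

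Cut the time interval into slabs of height $n'$. Center two boxes on $\varphi$ in slab $j$. Require a vertical crossing of an $m\times3n'$ box spanning slabs $j-1,j,j+1$. Require also sideways crossings in both directions of a $3m\times n'$ box in slab $j$.

The sideways crossings allow one to pass from vertical crossing $j$ to vertical crossing $j+1$ within slab $j$. There are boundedly many increasing requirements, so $P(J=0)\ge c(A)$.

For the tail of $J$ (compare [7, Lemma 3]), let $W_j$ be the set of sites of the tube reachable from its first row with at most $j$ closed bonds. It is determined by the bonds whose upper ends lie in $W_j$. Resample those bonds. The new configuration is independent of $W_j$, and it has an open crossing with probability at least $c(A)$. After its last visit to $W_j$, that crossing uses at most one resampled bond. Hence $P(J\le j+1\mid J>j)\ge c(A)$, which proves (b). ∎

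## II. Arm estimates

We prove Lemma 3. Bounded scales affect only constants, so we take $n$ large.

*Confinement.* Clipping an open directed path from the origin between open paths in two vertical tubes gives
$$P(\text{the origin reaches row }n\text{ within }|x|\le2w(n))\ge c\,\theta_n. \tag{S2}$$

Let $\pi(n,m)$ be the probability of an open directed path from $\Lambda_n(0)$ to the outside of $\Lambda_m(0)$. For $m\ge C_1n$, with $C_1$ large, intersect this event with three others:

- an open entrance from $(0,-4n)$, as in (S2);
- an open cage of scale $n$ with $B=2$;
- open paths from row $-4n$ to row $m$ in narrow vertical tubes around $\pm w(m)/2$.

By Lemma 2, the site $(0,-4n)$ is then joined to the outside of $\Lambda_m(0)$. The two vertical paths ensure that it reaches row $m$. Thus $\theta_m\ge c\,\theta_n\pi(n,m)$.

When $m/n$ is bounded, $\pi(n,m)$ is bounded below by Lemma 1(b). It follows that for $n\le m\le\xi$,
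$$\theta_m\ge c(A)\,\theta_n\ \text{ if }m\le An,\qquad \pi(n,m)\le C\theta_m/\theta_n. \tag{S3}$$

*Leftmost paths.* Let $\Gamma$ be the leftmost open directed path between two given sites, or vertically across a given rectangle. The event that $\Gamma$ takes a given value depends only on bonds on or to the left of it. Resample those bonds to obtain a configuration $\tilde\omega$. It has the original law and is independent of $\Gamma$. If $\sigma$ is an open directed path in $\tilde\omega$ that starts and ends to the left of $\Gamma$, then $\max(\Gamma,\sigma)$ is open in $\omega$.

*Part (a).* Divide row $0$ into segments of length $w(n)$. Call a segment *active* if open directed paths join it to both rows $\pm(m+1)$. By (S3), the mean number of active segments within $Cw(m)$ of the origin is at most
$$C\,\frac{w(m)}{w(n)}\,\pi(n,m)^2\le C\,\frac{\psi(m)}{\psi(n)} .$$

With probability at least $c_1$, an open directed path joins rows $\pm(m+1)$ inside $|x|\le w(m)$. Let $\Gamma$ be the leftmost one. It gives an active segment, so $\psi(m)\ge c\psi(n)$.

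Now let $k=m/n$ be large, and consider the scales $l=k_0^jn\le m/6$. Apply (3), with $A$ a large absolute constant, at the centers of the at most $Ck$ segments that $\Gamma$ can visit. With probability at least $c_1/2$, the path $\Gamma$ exists and has the following property. For at least $c\ln k$ of these scales, it stays within $Aw(l)$ of the center of its segment during $|t|\le l$.

Condition on such a $\Gamma$. For each of those scales, Lemma 1(b) gives with probability at least $c$ an open directed path in $\tilde\omega$ with these properties:

- it runs over the times $|t|\le l$;
- it starts and ends to the left of $\Gamma$;
- it crosses row $0$ between $2Aw(l)$ and $(2A+1)w(l)$ to the right of the center.

Each such path produces an active segment, and different scales produce different segments. Hence $\psi(kn)\ge c\ln k\,\psi(n)$. Fix $k$ with $c\ln k\ge2$ and iterate, as is done for the right edge in [7]. This proves (a).

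*Part (b).* We follow Sakai [6]. Let $\xi/2\le n\le\xi$, and let $(x,n)$ be a site with $|x|\le w(n)$. Require a confined path of height $n$ from the origin, and a confined path of height $n$ ending at $(x,n)$. Require also sideways crossings of $[-4w(n),4w(n)]\times[0,n]$ in both directions. These join the origin to $(x,n)$, with probability at least $c\theta_n^2$. Summing gives $\chi\ge c\xi\psi(\xi)$.

Conversely, any site of row $n$ is reached with probability at most $\theta_{\lfloor n/2\rfloor}^2$. For $n\le\xi\lambda$, sites with $|x|>\lambda w(n)$ contribute negligibly by Lemma 1(a). Part (a) then gives $\chi_n\le C\lambda^2\psi(\xi)$. The rows $n>\xi\lambda$ contribute at most $1$ in total. So $\chi\le C\lambda^3\xi\psi(\xi)$.

*Part (c).* We use the tree decomposition familiar from critical percolation [14]. Write $\vartheta(d)=\theta_{w^{-1}(d)}$. Take sites $x_1<\dots<x_k$ of the segment, with gaps $d_1,\dots,d_{k-1}$. Split them at a largest gap, and repeat within each part. This gives $2k-1$ groups.

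For a group $I$, let $a_I$ be its largest internal gap, with $a_I=1$ for a single site. Let $b_I$ be the gap at which its parent was split, with $b_I=w(n)$ for the whole set. Every gap adjacent to $I$ is at least $b_I$.

If $ka_I<b_I/4$, consider the annulus between the boxes $\Lambda$ of half-widths $ka_I$ and $b_I/4$, centered at the leftmost site of $I$. These annuli use disjoint bonds. Disjoint groups have disjoint outer boxes, and the outer box of a proper subgroup of $I$ lies inside the inner box of $I$.

If every $x_i$ starts an open directed path of $n$ steps, then every annulus is crossed. By (S3), the crossing for $I$ has probability at most $C_k\vartheta(b_I)/\vartheta(a_I)$. For a group without an annulus, the same expression is at least $1$ for suitable $C_k$, again by (S3).

Each gap occurs twice as a $b_I$ and once as an $a_I$. So all $k$ paths exist with probability at most
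$$C_k\,\theta_n\prod_{i=1}^{k-1}\vartheta(d_i).$$
Paths from above satisfy the same bound, independently. By part (a),
$$\sum_{d\le w(n)}\vartheta(d)^2=\sum_{d\le w(n)}\frac{\psi(w^{-1}(d))}{d}\le C\psi(n).$$
Summing over $x_1$ and the gaps gives $\langle\binom Zk\rangle\le C_k\psi(n)^k$. Since $\psi(n)\ge c$, the ordinary moments obey the same bound. ∎

## III. Parallel directed paths

We prove Lemma 4. Fix $v$, and let $\Gamma$ be the leftmost open directed path from the origin to $v$. Divide the rows into about $\xi^\varepsilon/8$ slabs of height $8\xi^{1-2\varepsilon}$. Let $z_i$ be the site of $\Gamma$ in the middle row of slab $i$.

Call $\Gamma$ *tame* if for each $i$ there is a scale $n_i\in[\xi^{1-3\varepsilon},\xi^{1-2\varepsilon}]$ such that $\Gamma$ stays within $Aw(n_i)$ of the column of $z_i$ while $|t-t(z_i)|\le3n_i$. By (3) and a union bound over sites, the probability that $\Gamma$ exists and is not tame is below any prescribed power of $1/\xi$, once $A$ is large.

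Condition on a tame $\Gamma$, and write $n=n_i$ and $w=w(n)$. Consider the sites
$$z\in z_i+[Aw,(A+1)w]\times[-n,n].$$
Let $X_i$ count those that lie on an open directed path of $\tilde\omega$ which runs over the times $t(z)\pm2n$ and has both ends more than $Aw$ to the left of $z_i$. By the leftmost-path property, every counted site lies on an open directed path from the origin to $v$ in $\omega$.

Each $z$ is counted with probability at least $c\theta_n^2$. To see this, take confined paths of height $2n$ above and below $z$, using (S2) and (S3). Add an open tube path that comes from the far left and crosses the upper one. Add another that crosses the lower one and returns to the far left.

Hence $\langle X_i\rangle\ge cn\psi(n)$. By Lemma 3(c), $\langle X_i^2\rangle\le Cn^2\psi(n)^2$. By the Paley–Zygmund inequality, with probability at least $c$,
$$X_i\ge cn\psi(n)\ge c\,(n/\xi)^2\,\xi\psi(\xi)\ge\xi^{1-7\varepsilon}\psi(\xi).$$
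The $X_i$ are independent, so all slabs fail with probability at most $e^{-c\xi^\varepsilon}$. A union bound over $v$ completes the proof. ∎

## IV. Detours and rare events

*Proof of Lemma 5.* For each $e_i$, take the union of the faces in its dual cluster and fill the holes. The resulting hull has $e_i$ in its interior and contains at most $CD(e_i)^2$ sites. Its boundary is an open circuit of length at most $4D(e_i)$.

Keep only the maximal hulls, whose interiors are disjoint. Follow $\sigma$. On first meeting a hull, go along its boundary to the last site of $\sigma$ in that hull, and continue. The retained pieces of $\sigma$ are open, and each boundary is used at most once.

If $u$ is inside a hull, start at a boundary site above $u$. If the open cluster of $u$ is larger than the hull, we can instead join $u$ to the boundary by an open path inside the hull. Treat $v$ symmetrically. ∎

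*Proof of Lemma 6.* Split the sites into $Cs^2$ classes such that the events within each class are independent, and consider one class. Put $b=q^{-1/2}$. If $b\ge L$, the mean number of occurring events in the whole strip is at most $CL^2q\le CL\sqrt q$.

Otherwise, divide the strip into cells with sides between $b$ and $2b$. For a connected set $\mathcal C$ of cells, let $Y(\mathcal C)$ count the occurring events in it. Independence gives $\langle e^{Y(\mathcal C)}\rangle\le e^{C|\mathcal C|}$. There are at most $(L/b)^2C^j$ connected sets of $j$ cells. For a large constant $C'$, Jensen's inequality therefore gives
$$\Big\langle\max_{\mathcal C}\big(Y(\mathcal C)-C'|\mathcal C|\big)\Big\rangle\le\ln\big(C(L/b)^2\big)\le CL/b .$$
The path $g$ meets a connected set of at most $C(1+|g|/b)$ cells. Its mean count in this class is thus at most $C(L+\langle|g|\rangle)/b$. Summing over the classes proves the lemma. ∎
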